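\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\corr}{cor}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\sall}{s_{\mathrm{all}}}
\newcommand{\Bloc}{B_{\mathrm{loc}}}

\begin{document}

\title{Drawing the Circle:\\ Optimal Screening and the Median Bias of Just-ID IV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Angrist and Koles\'ar show that among pretests of the form $t_1>c$, where $t_1$ is the first-stage $t$-statistic, the sign screen $c=0$ minimizes the median bias of just-identified instrumental variables estimates. We allow arbitrary screening rules and find that the sign screen can be beaten at every parameter value. Under the rule $t_1>c\sqrt{1-\hat\rho^2}$, where $\hat\rho$ is estimated endogeneity, median bias is strictly decreasing in $c$ and tends to zero. No other rule that keeps all samples with $t_1>c$ improves on this one. As $c$ grows, its worst-case bias converges to the minimax value among rules that keep strong first stages and are never much worse than no screening. The gain requires the reduced form: no rule based on $t_1$ alone improves on the sign screen. We also give sharp bounds on sign-screened bias at every instrument strength, and prove that sign-screening takes relative median bias $m$ to a value strictly between $m/2$ and $m/(2-m)$.
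\end{abstract}

\section{Introduction}

Since Bound, Jaeger, and Baker (1995) and Staiger and Stock (1997), an instrumental variables (IV) estimate has been expected to come with evidence of a strong first stage. Estimates that lack such evidence often go unreported (Andrews, Stock, and Sun 2019). This kind of screening has a poor reputation among theorists. Hall, Rudebusch, and Wilcox (1996) found that it can make matters worse, because an unusually large first stage is often a symptom of in-sample correlation between the instrument and the structural error.

Angrist and Koles\'ar (2024, AK) identify an exception for just-identified IV with one endogenous variable (just-ID IV). Like Andrews and Armstrong (2017), they take the sign of the population first stage as known. Their Theorem~1 shows that among the rules $t_1>c$, median bias is smallest at $c=0$, whatever the parameters. Their Theorem~2 gives the worst-case relative bias of this sign screen when $E[t_1]\ge0.84$. Numerical calculations show that the screen removes about half of the bias at any level of endogeneity.

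The rules $t_1>c$ form a one-parameter family, while an analyst or an editor can screen on anything in the data. We ask what can be achieved when the reporting probability is an arbitrary function of the estimated first stage and reduced form.

Our first result is that sign-screening is not optimal. Consider the rule that reports the estimate when
\[
t_1>c\sqrt{1-\hat\rho^{2}},
\]
where $\hat\rho$ is the plug-in estimate of endogeneity. In suitable coordinates this discards wrong-signed samples and samples inside a circle of radius $c$, so we call it the \emph{circle rule}. It reverses the usual effect of pretesting. At every instrument strength and every nonzero level of endogeneity, a stricter cutoff gives strictly smaller median bias, and the bias vanishes as $c\to\infty$.

We then show that this is essentially the only way to improve on AK. Call a rule \emph{safe} if its worst-case bias does not exceed that of unscreened IV by a factor growing exponentially in $E[t_1]$. Any rule that improves on sign-screening is safe. Among safe rules that use only $t_1$, the sign screen is best at every parameter value. Among safe rules that compare $|\hat\rho|$ with a cutoff depending on $t_1$, circle rules are the only ones possible on right-signed samples. Among all safe rules that keep samples with $t_1>c$, the circle rule is the unique minimizer of relative bias at low endogeneity, and circle rules approach the minimax bias as $c\to\infty$. Along the way we remove the restriction $E[t_1]\ge0.84$ from AK's bias formula and turn their numerical halving result into an inequality valid for all parameters.

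The geometry we use is classical. Hillier (1990) studies structural estimators as estimators of a direction. Forchini and Hillier (2003), starting from the Fieller--Creasy problem, argue that an identification test statistic governs precision and should be conditioned on. The squared radius in the circle rule is a statistic of this kind. As far as we know, the consequences for median bias and the optimality results are new. Moreira (2009) and Bi, Kang, and Taylor (2020) study tests that remain valid after a pretest, and Lee, McCrary, Moreira, and Porter (2022) adjust critical values for first-stage strength. Carter et al.\ (2025) use sign-screening in a different problem, that of screening participants before an experiment.

The next section describes the model. Section~\ref{sec:bias} derives the bias of the circle rule and of the sign screen. Section~\ref{sec:optimal} gives the optimality results and the cost in coverage. Section~\ref{sec:conclusion} concludes and says what remains open. All proofs are in the appendix.

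\section{Setup}\label{sec:setup}

We work in AK's model. The reduced-form and first-stage estimates satisfy
\begin{equation}\label{eq:model}
\begin{pmatrix}\hat\delta\\ \hat\pi\end{pmatrix}\sim
\mathcal N\left(\begin{pmatrix}\pi\beta\\ \pi\end{pmatrix},\ \Sigma=
\begin{pmatrix}\sigma_{\hat\delta}^2&\sigma_{\hat\delta\hat\pi}\\ \sigma_{\hat\delta\hat\pi}&\sigma_{\hat\pi}^2\end{pmatrix}\right),
\qquad \pi>0,\quad\beta\in\mathbb R,
\end{equation}
with $\Sigma$ known and nonsingular. This is the weak-instrument limit experiment, and it allows heteroskedastic or clustered errors. The IV estimator is $\hat\beta_{IV}=\hat\delta/\hat\pi$. Let $\beta_{WOLS}=\sigma_{\hat\delta\hat\pi}/\sigma_{\hat\pi}^2$, which under homoskedasticity is the weak-instrument limit of ordinary least squares. Instrument strength and endogeneity are measured by
\[
\lambda=\pi/\sigma_{\hat\pi}\in(0,\infty),\qquad \rho=\corr(\hat\delta-\hat\pi\beta,\hat\pi)\in(-1,1).
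\]
We write $\omega=\rho/\sqrt{1-\rho^2}$, and $\phi$ and $\Phi$ for the standard normal density and cdf.

It helps to standardize the data. Define
\[
t_1=\frac{\hat\pi}{\sigma_{\hat\pi}},\qquad
t_2=\frac{\beta_{WOLS}\hat\pi-\hat\delta}{(\sigma_{\hat\delta}^2-\sigma_{\hat\delta\hat\pi}^2/\sigma_{\hat\pi}^2)^{1/2}}.
\]
These are independent normal variables with unit variance and means $\lambda$ and $\lambda\omega$. The first-stage $F$-statistic is $F=t_1^2$, so $E[F]=\lambda^2+1$. For $\rho\neq0$, the error of IV relative to the bias of least squares is
\begin{equation}\label{eq:relerr}
\tilde\beta=\frac{\hat\beta_{IV}-\beta}{\beta_{WOLS}-\beta}=1-\frac{t_2}{\omega t_1}.
\end{equation}
Substituting $\hat\beta_{IV}$ for $\beta$ in the formula for $\rho$ gives AK's estimator $\hat\rho$, which satisfies $\hat\rho/\sqrt{1-\hat\rho^2}=t_2/t_1$. The Wald statistic for the hypothesis that the reduced form and first stage are both zero is therefore
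\begin{equation}\label{eq:Q}
Q=(\hat\delta,\hat\pi)\Sigma^{-1}(\hat\delta,\hat\pi)'=t_1^2+t_2^2=\frac{F}{1-\hat\rho^2}.
\end{equation}

A \emph{screening rule} is a measurable function $s(t_1,t_2)\in[0,1]$, not almost everywhere zero, that gives the probability of reporting the estimate. We identify rules that agree almost everywhere. The rule $\sall\equiv1$ reports everything. The relative median bias $B(s;\lambda,\rho)$ is the absolute value of the median of $\tilde\beta$ conditional on reporting. If the median is not unique, we take the one closest to zero. Worst-case bias and bias at low endogeneity are
\[
\bar B(s;\lambda)=\sup_{\rho\ne0}B(s;\lambda,\rho),\qquad
\Bloc(s;\lambda)=\limsup_{\rho\to0}B(s;\lambda,\rho).
\]
The denominator in \eqref{eq:relerr} does not depend on $s$, so at any $(\lambda,\rho)$ relative and absolute median bias rank rules in the same way.

\section{Bias Outside the Circle}\label{sec:bias}

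\subsection{A Pretest That Reduces Bias}

For $c\ge0$, the circle rule is
\[
s_c=\ind{t_1>c\sqrt{1-\hat\rho^2}}=\ind{t_1>0,\ Q>c^2}.
\]
The sign screen is $s_0$. When $c$ is a two-sided normal critical value, $Q>c^2$ says that the corresponding Anderson and Rubin (1949, AR) confidence set is not the whole real line.

\begin{theorem}\label{thm:circle}
Consider the model in \eqref{eq:model}.
\begin{enumerate}
\item[(a)] For every $\lambda>0$ and $\rho\ne0$, $B(s_c;\lambda,\rho)$ is strictly decreasing in $c\ge0$. So is the bias of the two-sided rule $\ind{Q>c^2}$.
\item[(b)] As $c\to\infty$, $B(s_c;\lambda,\rho)\to0$, uniformly over $\lambda\ge\lambda_0$ and $0<|\rho|\le\rho_0$, for any $\lambda_0>0$ and $\rho_0<1$.
\item[(c)] As $\rho\to0$, $B(s_c;\lambda,\rho)$ converges to
\begin{equation}\label{eq:bc}
b_c(\lambda)=\frac{e^{-c^2/2}\phi(\lambda)}{\phi(\lambda-c)+\lambda\Phi(\lambda-c)},
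\end{equation}
while the bias of the rule $\ind{t_1>c}$ converges to $e^{c\lambda}b_c(\lambda)$.
\end{enumerate}
\end{theorem}

\noindent Together with AK's Theorem~1, part (a) shows that any circle rule with $c>0$ has strictly smaller bias than every rule of the form $t_1>c'$, at all parameter values. The two-sided version reduces bias relative to no screening without any knowledge of the sign of $\pi$.

To see why, note that $\hat\beta_{IV}$ is determined by the direction of $(t_1,t_2)$, and that this direction is distributed symmetrically around the true one. Under sign-screening, bias arises only because the boundary $t_1=0$ cuts off the two tails unequally. Moving the boundary to $t_1=c$ adds to the asymmetry. Removing a disk centered at the origin adds none, whatever the true direction. It also concentrates the estimated direction, leaving less mass in the tails where the asymmetry lies.

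Table~\ref{tab:bias} shows the magnitudes. At $E[F]=5$ and low endogeneity, requiring $t_1>1.96$ raises relative bias from about 5\% to 28\%. The circle rule with the same cutoff reports more samples than that pretest does, and lowers relative bias to about half a percent. The gain over sign-screening disappears as $|\rho|\to1$, since $Q$ is then large with probability approaching one.

\begin{table}[t]
\centering
\caption{Relative median bias, in percent.}\label{tab:bias}
\medskip
\begin{tabular}{@{}cccccc@{}}
\toprule
&\multicolumn{4}{c}{$\rho\to0$}&$|\rho|\to1$\\
\cmidrule(lr){2-5}\cmidrule(l){6-6}
$E[F]$&No screen&$t_1>0$&$t_1>1.96$&Circle, $c=1.96$&Circle, any $c$\\
\midrule
2&41.5&22.3&59.9&8.44&16.7\\
5&5.35&2.69&27.9&0.553&1.41\\
10&0.295&0.148&8.34&0.0233&0.0564\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize\emph{Notes}: Entries evaluate the closed forms in Theorems~\ref{thm:circle}, \ref{thm:sign}, and \ref{thm:all}.}
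\end{table}

\subsection{Sign-Screened Bias at Every Instrument Strength}

The sign screen is the benchmark for what follows, so we need its bias over the whole parameter space. For $j=1,2$, let $q_j=\Phi^{-1}\bigl(\tfrac12+\tfrac j2\Phi(-\lambda)\bigr)$.

\begin{theorem}\label{thm:sign}
Consider the model in \eqref{eq:model}, with any $\lambda>0$ and $\rho\neq0$. Write $m_1=B(s_0;\lambda,\rho)$ and $m_2=B(\sall;\lambda,\rho)$.
\begin{enumerate}
\item[(a)] Both $m_1$ and $m_2$ are strictly decreasing in $|\rho|$, and
\[
\frac{q_1}{\lambda+q_1}<m_1<\frac{\phi(\lambda)}{\lambda\Phi(\lambda)+\phi(\lambda)},\qquad
\frac{q_2}{\lambda+q_2}<m_2<\frac{\phi(\lambda)}{\lambda[\Phi(\lambda)-1/2]+\phi(\lambda)}.
\]
The upper bounds are the limits as $\rho\to0$, and the lower bounds are the limits as $|\rho|\to1$.
\item[(b)] The ratio of screened to unscreened bias satisfies
\[
\frac12<\frac{m_1}{m_2}<\frac1{2-m_2}.
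\]
\end{enumerate}
\end{theorem}

\noindent The two upper bounds in (a) are AK's formulas, the first of which they prove for $\lambda\ge0.84$. Part (b) says that sign-screening never quite halves the bias, but more than halves the quantity $m/(1-m)$. When $E[F]\ge5$, for instance, the ratio lies between $0.5$ and $0.514$ for every $\rho$.

\section{Which Screens Are Best?}\label{sec:optimal}

A rule tuned to one parameter value can remove the bias at that value, for example by keeping only samples with $t_1$ near $\lambda$. Such a rule is of no use to an analyst who does not know $\lambda$. We exclude it by a weak requirement on behavior when the instrument is strong. Say that $s$ is \emph{safe} if, for every $\epsilon>0$,
\begin{equation}\label{eq:safe}
\bar B(s;\lambda)=O\bigl(e^{\epsilon\lambda}\phi(\lambda)\bigr)\quad\text{as }\lambda\to\infty.
\end{equation}
By Theorem~\ref{thm:sign}, $\bar B(\sall;\lambda)\sim2\phi(\lambda)/\lambda$. A rule is therefore unsafe exactly when, along some sequence $\lambda\to\infty$, its worst-case bias exceeds that of no screening by an exponentially growing factor. This is a relative notion, since both biases may be small. Circle rules are safe, and the rules $t_1>c$ with $c>0$ are not.

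Say that $s$ \emph{improves on} $s'$ if $B(s;\lambda,\rho)\le B(s';\lambda,\rho)$ for all parameter values, with strict inequality for some. Any rule that improves on a circle rule is safe. Conclusions below about the absence of improvements therefore hold without assuming safety.

\subsection{First-Stage Rules and Cutoff Rules}

\begin{theorem}\label{thm:classes}
Consider the model in \eqref{eq:model}.
\begin{enumerate}
\item[(a)] Let $s$ depend on $t_1$ alone. If $s$ is safe, it equals a positive constant on $t_1>0$. If $s$ is safe, or is nondecreasing on $t_1>0$, then $B(s;\lambda,\rho)\ge B(s_0;\lambda,\rho)$ for all $\lambda>0$ and $\rho\ne0$.
\item[(b)] Let $s=\ind{|t_2|>\xi(t_1)}$ for a measurable $\xi:\mathbb R\to[0,\infty]$. If $s$ is safe, there is a $c\ge0$ such that $s=s_c$ on $t_1>0$, and $B(s;\lambda,\rho)\ge B(s_c;\lambda,\rho)$ for all $\lambda>0$ and $\rho\ne0$.
\end{enumerate}
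\end{theorem}

\noindent Part (a) contains AK's Theorem~1 and extends it to every first-stage rule, including randomized and non-monotone ones: none improves on the sign screen. Part (b) covers all pass/fail rules that ignore the sign of $\hat\rho$ and in which, given $t_1$, a larger $|\hat\rho|$ never turns a pass into a failure. Although $\xi$ is arbitrary, safety forces the boundary to be a circle.

\subsection{Unrestricted Rules}

Theorem~\ref{thm:circle}(b) shows that bias at any given parameter value can be made arbitrarily small by discarding enough samples. A meaningful comparison must therefore limit what is discarded. Let $\mathcal S_c$ be the set of all safe rules that report every sample with $t_1>c$. These rules may be randomized, may be asymmetric, and may use the IV estimate or its significance in any way. Let
\[
\underline b(\lambda)=\frac{q_1}{\lambda+q_1}.
\]

\begin{theorem}\label{thm:all}
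Consider the model in \eqref{eq:model}. For every $c\ge0$, $s\in\mathcal S_c$, and $\lambda>0$:
\begin{enumerate}
\item[(a)] $\Bloc(s;\lambda)>b_c(\lambda)$, unless $s=s_c$.
\item[(b)] $\liminf_{|\rho|\to1}B(s;\lambda,\rho)\ge\underline b(\lambda)$.
\end{enumerate}
Moreover, for every $\lambda>0$,
\begin{equation}\label{eq:minimax}
\inf_{c\ge0}\ \inf_{s\in\mathcal S_c}\bar B(s;\lambda)=\lim_{c\to\infty}\bar B(s_c;\lambda)=\underline b(\lambda).
\end{equation}
\end{theorem}

\noindent By part (a), no rule that reports every sample with $t_1>c$ improves on $s_c$. Any other such rule is either unsafe or has strictly larger bias, at every instrument strength, for some small $|\rho|$. Equation \eqref{eq:minimax} gives the exact limit to what safe screening can do about worst-case bias, and the same sequence of rules approaches it for every $\lambda$. For large $\lambda$, this limit is about $1.25/\lambda$ times the worst-case bias of the sign screen.

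The reason is that safety is much more restrictive than it appears. At low endogeneity, median bias is governed by a Laplace transform in $\lambda$. Condition \eqref{eq:safe} says that this transform grows subexponentially, which is possible only if the function being transformed vanishes. The resulting identity ties the behavior of a rule away from the line $t_2=0$ to its behavior along that line. The comparison then reduces to a one-dimensional problem.

\subsection{The Cost in Coverage}

AK find numerically that sign-screening leaves conventional coverage almost unchanged. Further bias reduction has a cost, which can be stated exactly for the AR test. The AR statistic at the true $\beta$ is $t_{AR}=\rho t_1-\sqrt{1-\rho^2}\,t_2$, and it is standard normal. Let $z=\Phi^{-1}(1-\alpha/2)$.

\begin{theorem}\label{thm:coverage}
In the model in \eqref{eq:model}, for all $\lambda>0$, $\rho$, and $c\ge0$,
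\[
P(|t_{AR}|>z\mid s_c=1)\le\alpha e^{c^2/2}.
\]
If $c\le z$, the bound is the limit of the left side as $\lambda\to0$.
\end{theorem}

\noindent AR intervals therefore remain valid after sign-screening. After screening with $s_c$, they are valid if computed at nominal level $\alpha e^{-c^2/2}$. For $c=1.96$ and 95\% coverage, this means a critical value of about $2.68$. Since $b_c(\lambda)/b_0(\lambda)\to e^{-c^2/2}$ as $\lambda\to\infty$, the same constant measures the gain in bias and the loss in size.

\section{Summary and Conclusions}\label{sec:conclusion}

Whether a pretest increases the median bias of just-ID IV depends on what is tested. For an analyst who looks only at the first stage, AK's advice to check the sign and nothing more cannot be improved. An analyst who also looks at the reduced form can do better at every parameter value by screening on $F/(1-\hat\rho^2)$ as well. The price is fewer reported estimates and wider robust intervals.

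Two questions remain open. For fixed $c>0$, we have shown that $s_c$ is admissible in $\mathcal S_c$ and uniquely best at low endogeneity. We have not shown that it is best in this unrestricted class at every $\rho$. We also do not know whether \eqref{eq:minimax} extends to safe rules that discard some samples with arbitrarily large $t_1$. Finally, our results concern median bias and AR coverage, and we make no claim about conventional $t$-tests after circle screening.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, T. W., and H. Rubin (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Annals of Mathematical Statistics} 20, 46--63.

Andrews, I., and T. B. Armstrong (2017). Unbiased instrumental variables estimation under known first-stage sign. \emph{Quantitative Economics} 8, 479--503.

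Andrews, I., J. H. Stock, and L. Sun (2019). Weak instruments in instrumental variables regression: Theory and practice. \emph{Annual Review of Economics} 11, 727--753.

Angrist, J., and M. Koles\'ar (2024). One instrument to rule them all: The bias and coverage of just-ID IV. \emph{Journal of Econometrics} 240(2). Theorem numbers refer to arXiv:2110.10556.

Bi, N., H. Kang, and J. Taylor (2020). Inferring treatment effects after testing instrument strength in linear models. arXiv:2003.06723.

Bound, J., D. A. Jaeger, and R. M. Baker (1995). Problems with instrumental variables estimation when the correlation between the instruments and the endogenous explanatory variable is weak. \emph{Journal of the American Statistical Association} 90, 443--450.

Carter, C., A. Delavande, M. Fiorini, P. Siminski, and P. Vu (2025). Optimal screening in experiments with partial compliance. arXiv:2512.09206.

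Forchini, G., and G. Hillier (2003). Conditional inference for possibly unidentified structural equations. \emph{Econometric Theory} 19, 707--743.

Hall, A. R., G. D. Rudebusch, and D. W. Wilcox (1996). Judging instrument relevance in instrumental variables estimation. \emph{International Economic Review} 37, 283--298.

Hardy, G. H. (1933). A theorem concerning Fourier transforms. \emph{Journal of the London Mathematical Society} 8, 227--231.

Hillier, G. H. (1990). On the normalization of structural equations: Properties of direction estimators. \emph{Econometrica} 58, 1181--1194.

Lee, D. S., J. McCrary, M. J. Moreira, and J. Porter (2022). Valid $t$-ratio inference for IV. \emph{American Economic Review} 112, 3260--3290.

Moreira, M. J. (2009). Tests with correct size when instruments can be arbitrarily weak. \emph{Journal of Econometrics} 152, 131--140.

Staiger, D., and J. H. Stock (1997). Instrumental variables regression with weak instruments. \emph{Econometrica} 65, 557--586.

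Titchmarsh, E. C. (1939). \emph{The Theory of Functions}, 2nd ed. Oxford University Press.
\par}

\appendix
\numberwithin{equation}{section}
\section{Derivations and Proofs}

The first-stage coefficient does not appear below, so $\pi$ now denotes the circle constant. We write $\mathcal Z$ for a standard normal variable, $\Psi=\Phi-1/2$, and $E[X;\mathcal E]$ for the expectation of $X$ times the indicator of $\mathcal E$.

\subsection{Preliminaries}

For a rule $s$, let
\[
H_s(x)=H_s(x;\lambda,\omega)=E[s(t_1,t_2)\sign(x-\tilde\beta)].
\]
This is continuous and nondecreasing in $x$, and its zeros are the conditional medians of $\tilde\beta$. Hence, for $x\geq0$,
\begin{equation}\label{eq:Hcrit}
B(s;\lambda,\rho)\le x\iff H_s(-x)\le0\le H_s(x).
\end{equation}
Let $\bar s(t,u)=[s(t,u)+s(t,-u)]/2$. Reflecting $t_2$ gives
\begin{equation}\label{eq:symm}
H_{\bar s}(x;\lambda,\omega)=\tfrac12[H_s(x;\lambda,\omega)+H_s(x;\lambda,-\omega)].
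\end{equation}
If $s=\bar s$, bias is even in $\rho$. We take $\omega>0$ unless stated otherwise. Then
\begin{equation}\label{eq:kappa}
\sign(x-\tilde\beta)=\sign(t_2/t_1-\kappa),\qquad\kappa=(1-x)\omega.
\end{equation}
If $s$ depends on $t_1$ alone, integrating out $t_2$ gives
\begin{equation}\label{eq:Hfirst}
H_s(x)=2E[s(t_1)\sign(t_1)\Psi(\omega V)],\qquad V=\lambda-(1-x)t_1,
\end{equation}
which has a strictly positive derivative in $x$.

We use the following standard single-crossing inequality repeatedly.

\begin{lemma}\label{lem:cross}
Let $\gamma$ be integrable on an interval, with $\int\gamma=0$. Suppose $\gamma\ge0$ to the left of an interior point $v_0$ and $\gamma\le0$ to its right. If $w$ is nonincreasing and $w\gamma$ is integrable, then $\int w\gamma\ge0$. The inequality is strict if $w$ is strictly decreasing and $\gamma$ is not a.e.\ zero.
\end{lemma}
\begin{proof}
$\int w\gamma=\int(w-w(v_0))\gamma$, and the last integrand is nonnegative.
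\end{proof}

\subsection{Proof of Theorem~\ref{thm:circle}}

Write $\rho=\sin\theta$ with $\theta\in(0,\pi/2)$, and $\mu=\lambda/\cos\theta$. The mean of $(t_1,t_2)$ is $\mu(\cos\theta,\sin\theta)$. In polar coordinates $(R,\vartheta)$, its density is proportional to $R\phi(R)e^{\mu R\cos(\vartheta-\theta)}$. Conditional on $s_c=1$, the angle $\vartheta\in(-\pi/2,\pi/2)$ thus has density proportional to $f_c(\vartheta-\theta)$, where
\[
f_c(\psi)=\int_c^\infty R\phi(R)e^{\mu R\cos\psi}\,dR.
\]
This function is even and strictly decreasing on $[0,\pi]$. Write the median of $\vartheta$ as $\theta-d_c$. By evenness, $d_c$ solves
\begin{equation}\label{eq:median}
2\int_0^{d_c}f_c(\psi)\,d\psi=\int_{\pi/2-\theta}^{\pi/2+\theta}f_c(\psi)\,d\psi.
\end{equation}
Since $f_c$ is strictly decreasing, $0<d_c<\theta$. As $\tilde\beta=1-\tan\vartheta/\tan\theta$, the median of $\tilde\beta$ is
\begin{equation}\label{eq:Bangle}
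B(s_c;\lambda,\rho)=1-\frac{\tan(\theta-d_c)}{\tan\theta}\in(0,1).
\end{equation}

\emph{Part (a).} Let $c'>c$. In the ratio
\[
\frac{f_{c'}(\psi)}{f_c(\psi)-f_{c'}(\psi)}=
\frac{\int_{c'}^\infty R\phi(R)e^{\mu(R-c')\cos\psi}\,dR}{\int_c^{c'}R\phi(R)e^{\mu(R-c')\cos\psi}\,dR},
\]
the numerator on the right is strictly decreasing in $\psi\in[0,\pi]$ and the denominator is increasing. So $f_{c'}/f_c$ is strictly decreasing. The function
\[
W(\psi)=2\,\ind{\psi<d_c}-\ind{|\psi-\pi/2|<\theta}
\]
is positive for $\psi<d_c$ and nonpositive for $\psi>d_c$, and $\int_0^\pi Wf_c=0$ by \eqref{eq:median}. Lemma~\ref{lem:cross} gives $\int_0^\pi Wf_{c'}>0$. Hence $d_{c'}<d_c$, and the claim follows from \eqref{eq:Bangle}.

For the two-sided rule, identify antipodal points. This replaces $e^{\mu R\cos\psi}$ by $\cosh(\mu R\cos\psi)$ in $f_c$. The new $f_c$ is even, symmetric about $\pi/2$, and strictly decreasing on $[0,\pi/2]$. Equation \eqref{eq:median} becomes $\int_0^{d_c}f_c=\int_{\pi/2-\theta}^{\pi/2}f_c$, and again $0<d_c<\theta$. Because $v\tanh v$ increases on $(0,\infty)$, the ratio $\cosh(\mu R\cos\psi)/\cosh(\mu c'\cos\psi)$ strictly decreases on $[0,\pi/2]$ when $R>c'$ and increases when $R<c'$. The same argument now applies on $[0,\pi/2]$, with $W=\ind{\psi<d_c}-\ind{\psi>\pi/2-\theta}$.

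\emph{Part (b).} Take $\eta\in(0,1)$ small enough that $\nu=\cos(\eta\pi/2)-\rho_0>0$. Then $\cos(\eta\theta)-\cos(\pi/2-\theta)\ge\nu$. If $d_c\ge\eta\theta$, equation \eqref{eq:median} gives
\[
\eta f_c(\eta\theta)\le f_c(\pi/2-\theta)\le e^{-\lambda_0c\nu}f_c(\eta\theta).
\]
This is impossible once $e^{-\lambda_0c\nu}<\eta$. For such $c$, the mean value theorem gives
\[
B(s_c;\lambda,\rho)\le\frac{\eta\theta}{\cos^2\theta\tan\theta}\le\frac{\eta}{1-\rho_0^2},
\]
and $\eta$ can be taken arbitrarily small.

\emph{Part (c).} Divide \eqref{eq:median} by $2\theta$ and let $\theta\to0$. Then $d_c/\theta$, and with it \eqref{eq:Bangle}, converges to $f_c(\pi/2)/f_c(0)$ evaluated at $\mu=\lambda$. This limit is
\begin{equation}\label{eq:bcint}
\frac{\phi(c)}{\int_c^\infty t\phi(t)e^{\lambda t}\,dt}=b_c(\lambda).
\end{equation}
For the rule $\ind{t_1>c}$, \eqref{eq:Hfirst} shows that $H_s(x)/\omega\to2\phi(0)E[\lambda-(1-x)t_1;t_1>c]$. The limit is strictly increasing in $x$, so the median converges to its root,
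\[
1-\frac{\lambda}{E[t_1\mid t_1>c]}=\frac{\phi(\lambda-c)}{\phi(\lambda-c)+\lambda\Phi(\lambda-c)}=e^{c\lambda}b_c(\lambda).
\]

\subsection{Proof of Theorem~\ref{thm:sign}}

Let $e(v)=v\phi(v)/\Psi(v)$ for $v>0$. From the series $\Psi(v)=\phi(v)\sum_{n\ge0}v^{2n+1}/(2n+1)!!$,
\begin{equation}\label{eq:elast}
e\text{ is strictly decreasing, and }\ 1/e(v)>1+v^2/3.
\end{equation}
For $x\in[0,1]$, put $r=1-x$, $a=\lambda\omega$, and $k=r\omega$. With $V$ as in \eqref{eq:Hfirst}, define
\begin{align*}
D(x)&=E[\Psi(\omega V)]=\Psi(h(x)),\qquad h(x)=ax/\sqrt{1+k^2},\\
N(x)&=E[\Psi(\omega V);t_1<0]=E[\Psi(a+k|t_1|);t_1<0].
\end{align*}
Let $G_j=D-jN$. By \eqref{eq:Hfirst}, $H_{s_0}=2G_1$ and $H_{\sall}=2G_2$. We have $G_j(0)<0$ and $G_j(1)=\Psi(a)[1-j\Phi(-\lambda)]>0$. So $m_j$ is the root of $G_j$, and $0<m_1<m_2<1$.

\emph{Part (a).} Fix $x=m_j$. The variable $V$ is $\mathcal N(x\lambda,r^2)$, and $t_1<0$ if and only if $V>\lambda$. Writing $g$ for the density of $V$,
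\[
G_j=\int_0^\infty\Psi(\omega v)\gamma(v)\,dv,\qquad
\gamma(v)=g(v)-g(-v)-jg(v)\ind{v>\lambda}.
\]
Since $V$ has positive mean, $\gamma>0$ on $(0,\lambda)$. Since $j\ge1$, $\gamma<0$ on $(\lambda,\infty)$. At the root, Lemma~\ref{lem:cross} and \eqref{eq:elast} give
\[
\omega\frac{\partial G_j}{\partial\omega}=\int_0^\infty e(\omega v)\Psi(\omega v)\gamma(v)\,dv>0.
\]
As $\partial G_j/\partial x>0$, the implicit function theorem shows that $m_j$ is strictly decreasing in $\omega$. For $x\in(0,1)$, dominated convergence gives
\[
\lim_{\omega\to0}\frac{G_j}{\omega\phi(0)}=x\lambda[1-j\Phi(-\lambda)]-j(1-x)\phi(\lambda),\qquad
\lim_{\omega\to\infty}G_j=\Psi\Bigl(\frac{x\lambda}{1-x}\Bigr)-\frac j2\Phi(-\lambda).
\]
Both limits are strictly increasing in $x$, and their roots are the stated bounds.

\emph{Part (b), upper bound.} The number $\lambda+q_1$ is the median of $t_1$ given $t_1>0$. This conditional distribution increases stochastically with $\lambda$, so $\lambda+q_1\ge\Phi^{-1}(3/4)>2/3$. For $x\in[m_1,m_2]$, part (a) gives $a/k=\lambda/r>\lambda+q_1$, and hence $k^2\le9a^2/4$. The maximum of $u^2(1-u)$ on $[0,1]$ is $4/27$. So for any $v\ge a$,
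\[
(1+k^2)(1-a/v)\le1+\tfrac94a^2(1-a/v)\le1+v^2/3<1/e(v).
\]
Taking $v=a+k|t_1|$, we obtain
\[
k\frac{\partial N}{\partial k}=E[(1-a/v)e(v)\Psi(v);t_1<0]\le\frac{N}{1+k^2}.
\]
Now use the variable $y=\log(x/(1-x))$. We have $d\log k/dy=-x$ and $d\log h/dy=1-x/(1+k^2)>0$. Since $e(h)<1$, on $[m_1,m_2]$,
\[
\frac{d}{dy}\log\frac DN\le e(h)\Bigl(1-\frac x{1+k^2}\Bigr)+\frac x{1+k^2}<1.
\]
The ratio $D/N$ equals $1$ at $m_1$ and $2$ at $m_2$. Therefore $m_2/(1-m_2)>2m_1/(1-m_1)$, which is equivalent to $m_1/m_2<1/(2-m_2)$.

\emph{Part (b), lower bound.} If $\Phi(\lambda)\le2/3$, then $\Phi(q_1)=1-\Phi(\lambda)/2\ge\Phi(\lambda)$. So $q_1\ge\lambda$, and part (a) gives $m_1>1/2>m_2/2$.

Suppose instead that $\Phi(\lambda)>2/3$. Write $m=m_2$, $r=1-m$, $h=h(m)$, and $h'=h(m/2)$. Since $\Psi(h)=2N(m)<\Phi(-\lambda)<1/3<\Psi(1)$, we have $h<1$. The upper bound on $m_2$ in part (a) gives $r/m>\lambda^2/e(\lambda)>\lambda^2$. Hence
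\[
\Bigl(\frac h{2h'}\Bigr)^2=\frac{1+(r+m/2)^2\omega^2}{1+r^2\omega^2}\ge1+\frac{rm\omega^2}{1+r^2\omega^2}\ge1+h^2.
\]
For $h\le1$, $(1-h^2/6)^2(1+h^2)\ge(1-h^2/3)(1+h^2)\ge1$. It follows that
\[
2\Psi(h')\le2\phi(0)h'\le\frac{\phi(0)h}{\sqrt{1+h^2}}\le\phi(0)h(1-h^2/6)\le\Psi(h).
\]
Since $N$ is strictly decreasing in $x$, $D(m/2)\le D(m)/2=N(m)<N(m/2)$. Thus $G_1(m/2)<0$, and $m_1>m/2$.

\subsection{Consequences of Safety}

Call a function of $\lambda$ \emph{subexponential} if it is $O(e^{\epsilon\lambda})$ as $\lambda\to+\infty$ for every $\epsilon>0$. The next lemma adapts the classical proof of Hardy's (1933) uncertainty principle. It uses the Phragm\'en--Lindel\"of theorem (Titchmarsh 1939, Chapter~5) in the following form. Suppose a function is analytic on a closed sector of opening $\zeta$, is bounded by $M$ on the boundary, and is $O(e^{C|z|^\nu})$ for some $C$ and some $\nu<\pi/\zeta$. Then it is bounded by $M$ on the sector.

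\begin{lemma}\label{lem:laplace}
Let $g$ be real and measurable with $|g|\le\phi$ on $(0,\infty)$. If $G(\lambda)=\int_0^\infty g(t)e^{\lambda t}\,dt$ is subexponential, then $g=0$ a.e.
\end{lemma}
\begin{proof}
$G$ extends to an entire function of $z=x+iy$. It satisfies $|G(z)|\le e^{x^2/2}$ everywhere and $|G(z)|\le1$ for $x\le0$. Fix $\epsilon>0$. The function $G_\epsilon(z)=e^{-\epsilon z}G(z)$ is bounded on the positive real axis by some $M\ge1$. For $\eta>0$, on the first quadrant,
\[
|G_\epsilon(z)e^{i\eta z^2}|\le e^{x^2/2-2\eta xy},
\]
which is at most $1$ when $y\ge x/(4\eta)$. The remaining sector $0\le y\le x/(4\eta)$ has opening less than $\pi/2$, so Phragm\'en--Lindel\"of with $\nu=2$ bounds $|G_\epsilon(z)e^{i\eta z^2}|$ by $M$ there. Letting $\eta\to0$ gives $|G_\epsilon|\le M$ on the first quadrant. By conjugation, the same bound holds on the fourth.

So $G_\epsilon$ is bounded on the right half-plane, and is at most $1$ in modulus on the imaginary axis. Phragm\'en--Lindel\"of now gives $|G_\epsilon|\le1$ on the half-plane. Letting $\epsilon\to0$ shows that $|G|\le1$ on the whole plane. By Liouville's theorem $G$ is constant, and the constant is $G(-\infty)=0$. Uniqueness of the Fourier transform gives $g=0$ a.e.
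\end{proof}

Given a rule $s$, define
\[
A(t)=\frac{E[|\mathcal Z|\,\bar s(t,\mathcal Z)]}{2\phi(0)},\qquad
p_\kappa(t)=\int_0^1\bar s(t,\kappa tu)\,du.
\]
Both take values in $[0,1]$, since $E|\mathcal Z|=2\phi(0)$. Fix a sequence $\kappa_n\downarrow0$ along which $p_{\kappa_n}$ converges weak-$*$ in $L^\infty(\mathbb R)$ to some $p$ with values in $[0,1]$. The function $p$ plays the role of the restriction of $\bar s$ to the line $t_2=0$. For $t\ge0$, let
\[
\Gamma(t)=\int_t^\infty p(v)v\phi(v)\,dv\in[0,\phi(t)].
\]
Finally, let
\[
S_+=\int_0^\infty p\,t\,\phi\,e^{\lambda t}dt,\qquad
S_-=\int_{-\infty}^0p\,|t|\,\phi\,e^{\lambda t}dt,\qquad
L_-=\lambda\int_{-\infty}^0A\,\phi\,e^{\lambda t}dt.
\]

\begin{lemma}\label{lem:local}
If $s$ is safe, then $A\phi=\Gamma$ a.e.\ on $(0,\infty)$, and $\Gamma(0)>0$. Moreover, for every $\lambda>0$ with $\Bloc(s;\lambda)<1$,
\begin{equation}\label{eq:localbound}
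\Gamma(0)+S_-+L_-\le\Bloc(s;\lambda)\,(S_++S_-).
\end{equation}
\end{lemma}
\begin{proof}
Let $S=S_++S_-$ and $L=\lambda\int_0^\infty A\phi e^{\lambda t}dt-L_-$. Fix $\lambda$ and $x\in(-1,1)$. By \eqref{eq:kappa},
\[
H_{\bar s}(x)=E[\bar s\sign(t_2/t_1)]-2E[\bar s;\,0<t_2/t_1<\kappa].
\]
Since $\bar s$ is even in $t_2$, the first term vanishes at $\omega=0$. Expanding the density $\phi(u-\lambda\omega)$ of $t_2$ in $\omega$ shows that this term equals
\[
2\phi(0)\lambda\omega\int\sign(t)A(t)\phi(t-\lambda)\,dt+O(\omega^2).
\]
Substituting $t_2=\kappa tu$, we find
\begin{align*}
E[\bar s;\,0<t_2/t_1<\kappa]&=\kappa\int|t|\phi(t-\lambda)\int_0^1\bar s(t,\kappa tu)\phi(\kappa tu-\lambda\omega)\,du\,dt\\
&=\phi(0)\kappa\int|t|p_\kappa(t)\phi(t-\lambda)\,dt+O(\omega^2).
\end{align*}
Along $\omega_n=\kappa_n/(1-x)$, therefore,
\[
\frac{H_{\bar s}(x;\lambda,\omega_n)}{2\phi(0)\omega_n}\to e^{-\lambda^2/2}\,[L-(1-x)S].
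\]
If $\Bloc(s;\lambda)<x<1$, then \eqref{eq:Hcrit} and \eqref{eq:symm} give $H_{\bar s}(-x)\le0\le H_{\bar s}(x)$ for all small $\omega$. Applying the last display at $x$ and at $-x$ yields $(1-x)S\le L\le(1+x)S$. Hence
\begin{equation}\label{eq:SL}
|S-L|\le\Bloc(s;\lambda)\,S\qquad\text{whenever }\Bloc(s;\lambda)<1.
\end{equation}
Since $S\le e^{\lambda^2/2}E|t_1|\le(1+\lambda)e^{\lambda^2/2}$, safety implies that $S-L$ is subexponential. Integrating $S_+$ by parts,
\[
S-L=\Gamma(0)+\lambda\int_0^\infty(\Gamma-A\phi)e^{\lambda t}\,dt+S_-+L_-.
\]
Both $S_-$ and $L_-$ lie in $[0,\phi(0)]$, and $|\Gamma-A\phi|\le\phi$. Lemma~\ref{lem:laplace} gives $A\phi=\Gamma$ a.e.\ on $(0,\infty)$, and \eqref{eq:SL} becomes \eqref{eq:localbound}.

Suppose $\Gamma(0)=0$. Then $S_+=0$, and $A=0$ a.e.\ on $(0,\infty)$. Since $s$ is not a.e.\ zero, $L_->0$. This contradicts \eqref{eq:localbound} for large $\lambda$.
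\end{proof}

\subsection{Proof of Theorem~\ref{thm:classes}}

\emph{Part (a).} Here $A=p=s$. If $s$ is safe, Lemma~\ref{lem:local} gives $\Gamma=s\phi$ a.e.\ on $(0,\infty)$. The absolutely continuous function $\Gamma$ then satisfies $\Gamma'=-ts\phi=-t\Gamma$ a.e. So $\Gamma/\phi$ is a constant, which is positive because $\Gamma(0)>0$, and $s$ equals this constant.

It remains to treat $s$ nondecreasing on $(0,\infty)$. Evaluate \eqref{eq:Hfirst} at $x=m_1$. The region $t_1<0$ contributes a nonpositive amount, since $V>0$ there. On $(0,\infty)$, the function $\gamma(t)=\Psi(\omega[\lambda-(1-m_1)t])\phi(t-\lambda)$ integrates to zero and changes sign once, from positive to negative. Lemma~\ref{lem:cross} with $w=-s$ gives $\int_0^\infty s\gamma\le0$. Thus $H_s(m_1)\le0$. As $H_s$ is strictly increasing, the median is at least $m_1$.

\emph{Part (b).} Here $A=e^{-\xi^2/2}$. Also $p_\kappa(t)\to\ind{\xi(t)=0}$ for $t\ne0$, so $p$ is the indicator of $\{\xi=0\}$. The set $\mathcal E=\{t>0:\xi(t)=0\}$ has positive measure because $\Gamma(0)>0$. For a.e.\ $t\in\mathcal E$, Lemma~\ref{lem:local} gives $\Gamma(t)=\phi(t)$, which forces $p=1$ a.e.\ on $(t,\infty)$. Thus $\mathcal E=(c,\infty)$ up to a null set, where $c$ is the essential infimum of $\mathcal E$. For a.e.\ $t\in(0,c)$, the lemma gives $e^{-\xi(t)^2/2}\phi(t)=\phi(c)$, that is, $\xi(t)^2=c^2-t^2$. So $s=s_c$ on $t_1>0$.

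For $x<1$, \eqref{eq:kappa} now gives
\[
H_s(x)-H_{s_c}(x)=E[s\sign(t_2/t_1-\kappa);t_1<0]\le-E[s\sign(t_2);t_1<0]\le0.
\]
The last step holds because $s$ is even in $t_2$ and $t_2$ has positive mean. Hence $H_s(x)<0$ for all $x<B(s_c;\lambda,\rho)$, which proves the claim.

\subsection{Proof of Theorem~\ref{thm:all}}

\emph{Part (a).} Suppose that $\Bloc(s;\lambda)\le b_c(\lambda)$ for some $\lambda>0$. We show that $s=s_c$. Write $b_c=b_c(\lambda)$. By \eqref{eq:bcint}, $b_ce^{\lambda c}<1$. Since $p=1$ on $(c,\infty)$,
\[
\Gamma(0)=\phi(c)+\int_0^cp\,t\,\phi\,dt,\qquad S_+=\frac{\phi(c)}{b_c}+\int_0^cp\,t\,\phi\,e^{\lambda t}dt.
\]
Substituting in \eqref{eq:localbound} gives
\[
\int_0^cp(t)\,t\,\phi(t)(1-b_ce^{\lambda t})\,dt+(1-b_c)S_-+L_-\le0.
\]
All three terms are nonnegative, so all vanish. Hence $p=0$ a.e.\ on $(0,c)$, and $\bar s=0$ a.e.\ on $t_1<0$. The difference $\Delta=\bar s-s_c$ therefore vanishes a.e.\ outside the strip $0<t_1<c$. If $c=0$, we are done.

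Let $c>0$, and put $\xi(t)=\sqrt{c^2-t^2}$ for $t\in(0,c)$. Lemma~\ref{lem:local} gives $A(t)=\phi(c)/\phi(t)=e^{-\xi(t)^2/2}$, which is also the value of $A(t)$ for the rule $s_c$. Thus, for a.e.\ $t\in(0,c)$,
\begin{equation}\label{eq:Delta}
\int_0^\infty\Delta(t,u)\,u\phi(u)\,du=0.
\end{equation}
Also $\Delta(t,u)\ge0$ for $0<u<\xi(t)$, and $\Delta(t,u)\le0$ for $u>\xi(t)$. Since $\sinh(u)/u$ is strictly increasing, Lemma~\ref{lem:cross} shows that
\[
J(t)=-\int_0^\infty\Delta(t,u)\sinh(u)\phi(u)\,du\ge0,
\]
with equality only if $\Delta(t,\cdot)=0$ a.e. Note that $J$ is bounded.

We now use safety a second time. Consider instrument strength $\ell$ and $\omega=1/\ell$, so that $t_2$ has mean $1$. Let $x=\bar B(s;\ell)$, and take $\ell\ge\max(c,1)$ large enough that $x<1$. With $\kappa=(1-x)/\ell$, evenness of $\Delta$ in $u$ gives
\[
H_{\bar s}(x)-H_{s_c}(x)=2e^{-1/2}\int_0^c\phi(t-\ell)\int_0^\infty\Delta(t,u)\bigl[\sinh u-e^u\ind{u<\kappa t}\bigr]\phi(u)\,du\,dt.
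\]
As $\kappa t\le1$, the function $u\mapsto e^u\ind{u<\kappa t}/u$ is nonincreasing. By \eqref{eq:Delta} and Lemma~\ref{lem:cross}, the inner integral is at most $-J(t)$.

By \eqref{eq:Hcrit} and \eqref{eq:symm}, $H_{\bar s}(x)\ge0$. The density of $\tilde\beta$ is at most $\omega\phi(0)E|t_1|\le2\phi(0)<1$, and $H_{s_c}(0)<0$, so $H_{s_c}(x)\le2x$. Combining these bounds,
\[
\int_0^cJ(t)\phi(t)e^{\ell t}\,dt\le e^{1/2}e^{\ell^2/2}\,\bar B(s;\ell).
\]
The right side is subexponential in $\ell$ and $J\ge0$, so $J=0$ a.e. Thus $\bar s=s_c$. Because $s_c$ takes only the values $0$ and $1$, it follows that $s=s_c$.

\emph{Part (b).} The class $\mathcal S_c$ is closed under reflection of $t_2$, so it suffices to consider $\omega\to+\infty$. Fix $\lambda$, take any sequence $\omega_n\to\infty$, and let $a_n=\lambda\omega_n$. Pass to a subsequence along which $t\mapsto E[s(t,a_n+\mathcal Z)]$ converges weak-$*$ to some $s_\infty$. This limit takes values in $[0,1]$ and equals $1$ on $(c,\infty)$.

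For any $\ell>0$ and $x\in[0,1)$, at parameters $(\ell,a_n/\ell)$ we have $\tilde\beta=1-\ell(1+\mathcal Z/a_n)/t_1$. So $\sign(x-\tilde\beta)$ converges almost surely to $+1$ on $\{0<t_1<\ell/(1-x)\}$ and to $-1$ elsewhere. Dominated and weak-$*$ convergence give
\begin{equation}\label{eq:Hinf}
H_s(x;\ell,a_n/\ell)\to\int s_\infty(t)\bigl[2\,\ind{0<t<\ell/(1-x)}-1\bigr]\phi(t-\ell)\,dt.
\end{equation}
First take $\ell>c$ large and $x=\bar B(s;\ell)$. The limit is nonnegative by \eqref{eq:Hcrit}, and it is at most
\[
2\Psi\Bigl(\frac{\ell x}{1-x}\Bigr)-\int_0^c(1-s_\infty(t))\phi(t-\ell)\,dt.
\]
Hence
\[
\int_0^c(1-s_\infty(t))\phi(t)e^{\ell t}\,dt\le e^{\ell^2/2}\frac{\ell x}{1-x}.
\]
The right side is subexponential by safety, so $s_\infty=1$ a.e.\ on $(0,\infty)$.

Now take $\ell=\lambda$ and $0\le x<\underline b(\lambda)$. The limit in \eqref{eq:Hinf} is at most
\[
2\Psi\Bigl(\frac{\lambda x}{1-x}\Bigr)-\Phi(-\lambda)<2\Psi(q_1)-\Phi(-\lambda)=0.
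\]
By \eqref{eq:Hcrit}, the bias exceeds $x$ far enough along the subsequence. Since the original sequence was arbitrary, (b) follows.

\emph{Equation \eqref{eq:minimax}.} By Theorems~\ref{thm:circle}(a) and \ref{thm:sign}(a), $s_c$ is safe, so $s_c\in\mathcal S_c$. Given (b), it suffices to show that $\limsup_{c\to\infty}\bar B(s_c;\lambda)\le\underline b(\lambda)$. Fix $\rho_0\in(0,1)$. On $|\rho|\le\rho_0$, the bias of $s_c$ tends to zero uniformly, by Theorem~\ref{thm:circle}(b). On $|\rho|\ge\rho_0$, it is at most $B(s_0;\lambda,\rho_0)$, by Theorems~\ref{thm:circle}(a) and \ref{thm:sign}(a). This last quantity tends to $\underline b(\lambda)$ as $\rho_0\to1$.

\subsection{Proof of Theorem~\ref{thm:coverage}}

Here $\omega$ may have either sign or be zero. Let $\mu=\lambda/\sqrt{1-\rho^2}$. Since $\corr(t_{AR},t_1)=\rho$,
\[
P(t_1>0\mid|t_{AR}|=u)=\tfrac12\bigl[\Phi(\mu+|\omega|u)+\Phi(\mu-|\omega|u)\bigr].
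\]
Because $\mu>0$, this is nonincreasing in $u\ge0$. Hence $P(|t_{AR}|>z\mid t_1>0)\le\alpha$.

Given $t_1>0$, the density of $R=\sqrt Q$ is proportional to
\[
R\phi(R)\int_0^{\pi/2}e^{\lambda R\cos\vartheta}\cosh(\lambda\omega R\sin\vartheta)\,d\vartheta.
\]
The integral is increasing in $R$. So $R$ is stochastically larger than a variable with density proportional to $R\phi(R)$, and $P(Q>c^2\mid t_1>0)\ge e^{-c^2/2}$. Dividing the two bounds gives the inequality.

Finally, $t_{AR}^2\le Q$. If $c\le z$, every right-signed sample with $|t_{AR}|>z$ is therefore reported. As $\lambda\to0$ with $\rho$ fixed, $(t_1,t_2)$ becomes standard bivariate normal. Then $P(|t_{AR}|>z,\ t_1>0)\to\alpha/2$ and $P(s_c=1)\to e^{-c^2/2}/2$, so the conditional rejection rate tends to $\alpha e^{c^2/2}$.

\end{document}
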